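\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Differential transcendence and the exact renormalization flow\\ of colored tensor field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large $N$, the Schwinger-Dyson equations of a quartic melonic tensor field theory reduce to one non-linear equation for the two-point function. The analogous equations of the Grosse-Wulkenhaar model, and of a tensor theory with a single interacting color, have been solved by means of Lambert and hypergeometric functions. We prove that, when all colors interact, the two-point function satisfies no algebraic differential equation, whatever the positive coupling. This holds for the Laplacian theories of every odd rank $D\geq3$, with or without cutoff, among them $\varphi^4_3$ and $\varphi^4_5$. It holds also for the just renormalizable rank-$3$ theory without cutoff. For the latter we find an exact law of another kind: under imaginary shifts of the logarithmic scale, the running coupling follows an orbit of a H\'enon map. We determine the ultraviolet behavior of this theory up to power corrections and locate its leading renormalon.
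\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{tensor field theory} is a colored tensor model whose interactions are invariant under $\mathrm U(N)^D$ and whose kinetic term is not. The Feynman graphs encode $D$-dimensional triangulations, and the kinetic term provides a notion of scale. One of the hopes attached to these theories is that they can be solved exactly.

That hope comes from matrix models. Grosse and Wulkenhaar \cite{GW} used a Ward identity to obtain a closed equation for the planar two-point function of the quartic matrix model. Its solution is built from one function of one variable, which describes how the interaction deforms the spectrum of the kinetic term \cite{GHW1}. On two-dimensional Moyal space the deformation is given by Lambert's function \cite{PW}, and in four dimensions by a hypergeometric function \cite{GHW2}.

For tensors, the first Ward identities and closed equations are due to Ousmane Samary \cite{OS}. The melonic equation of the $\varphi^4_5$-theory was studied perturbatively and numerically in \cite{OPVW}; for the flow of that theory see \cite{RV}. P\'erez-S\'anchez \cite{PS} proved the full Ward-Takahashi identity, derived the exact equation for the two-point function of the $\varphi^4_3$-theory, and proposed to solve it. The whole tower of Schwinger-Dyson equations followed in \cite{PPW}, and its large-$N$ limit in \cite{PPTW}. The closest result to ours is by Pascalie \cite{Pa}. He solved the large-$N$ equation with Lambert's function after discarding two of the three interaction vertices, and he left the model with all three vertices open.

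We show that this model has no solution of that type. The functions that solve algebraic differential equations include the elementary, Lambert, hypergeometric, elliptic, modular and Painlev\'e functions. Their class is stable under algebraic operations, composition, inversion and taking primitives. The tensor two-point function lies outside this class.

\medskip\noindent
\textbf{The strategy.} As in \cite{GHW1}, we take the dressed energy as independent variable, and we write the bare energy as a function $R$ of it. We then study the monodromy of $R$.
\begin{itemize}
\item Each logarithmic branch point of a function produces a solution of the linearization of any differential equation that the function satisfies. It is therefore enough to find branches with arbitrarily many independent logarithmic singularities.
\item The discontinuity of $R$ is the $(D-1)$-th convolution power of a density, which is itself determined by $R$. For $D\geq3$ this feedback creates new singularities on further sheets.
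\end{itemize}
The continuation of convolution and Laplace integrals that we use is a standard technique of resurgence theory \cite{Ec}. We prove the formulas we need.

\medskip\noindent
\textbf{The results.} They concern the large-$N$ limit and involve no expansion in the coupling.
\begin{itemize}
\item \textit{Transcendence} (Theorem \ref{thm:main}). The two-point function satisfies no algebraic differential equation. This covers the large-$N$ $\varphi^4_3$-theory of \cite{PS,PPTW,Pa}, the $\varphi^4_5$-theory of \cite{OPVW}, and the just renormalizable rank-$3$ theory with the propagator of \cite{BO}.
\item \textit{The exact flow} (Theorem \ref{thm:henon}). In the last of these theories, the running coupling $f$ obeys
\[
f(\tau\ee^{\ii\pi})-f(\tau\ee^{-\ii\pi})=2\pi\ii\,f(\tau)^2 .
\]
\item \textit{The ultraviolet solution} (Theorem \ref{thm:uv}). Up to power corrections, the propagator of that theory is given by the Laplace transform of a universal, recursively computable function. The theory is asymptotically free and has a renormalon on the positive Borel axis.
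\end{itemize}

Section \ref{sec:model} presents the closed equation, and Section \ref{sec:main} the main theorem. The Laplacian theories are treated in Section \ref{sec:laplace} and the just renormalizable rank-$3$ theory in Section \ref{sec:henon}. The appendices show that the closed equation describes the functional integral and that it has solutions.

\section{Quartic melonic theories and their closed equation}\label{sec:model}

Fix a rank $D\geq3$ and put $r=D-1$. The field is a complex tensor $\varphi_{\mathbf p}$, with $\mathbf p\in\{1,\dots,N\}^D$. Its momentum is $\mathbf p/L$, where $L=N/\Lambda$ and $\Lambda$ is the cutoff. Contracting all indices of $\varphi$ and $\bar\varphi$ except those of color $c$ gives an $N\times N$ matrix $M_c$. The action is
\begin{equation}\label{eq:action}
S=\sum_{\mathbf p}\Big(m^2+Z\sum_{c=1}^De(p_c/L)\Big)|\varphi_{\mathbf p}|^2+\frac{\lambda}{2L^{r}}\sum_{c=1}^D\Tr M_c^2,\qquad Z,\lambda>0,\quad m^2\in\mathbb R .
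\end{equation}
The \textit{Laplacian theories} have $e(a)=a^2$. They are superrenormalizable for $D=3,4$ and just renormalizable for $D=5$. The \textit{linear theory} has $e(a)=a$ and $D=3$, and is just renormalizable. Allowing momenta of both signs would only multiply $\lambda$ by $2^r$ in the equations below.

The closed equation of \cite{OPVW,PPTW} states that the two-point function is
\begin{equation}\label{eq:G}
G(\mathbf a)=\frac1{\eps(a_1)+\dots+\eps(a_D)},
\end{equation}
where the dressed energy $\eps$ solves
\begin{equation}\label{eq:closed}
\eps(a)=Ze(a)+\frac{m^2}D+\lambda\int_{[0,\Lambda]^r}\frac{\dd\mathbf q}{\eps(a)+\sigma(\mathbf q)},\qquad \sigma(\mathbf q)=\sum_{i=1}^r\eps(q_i).
\end{equation}
This description is valid beyond perturbation theory, in the following sense (see Appendix \ref{app:limit}).

\begin{proposition}\label{prop:limit}
Let $\Lambda<\infty$ and let $\eps$ be a positive continuous solution of \eqref{eq:closed}. For the probability measure proportional to $\ee^{-S}$,
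\[
\lim_{N\to\infty}N^{-D}\sum_{\mathbf p}\big|\langle|\varphi_{\mathbf p}|^2\rangle-G(\mathbf p/L)\big|=0 .
\]
\end{proposition}

We rescale the field so that $\eps(0)=1$. Subtracting from \eqref{eq:closed} its value at $a=0$ eliminates the bare mass. Dividing by $Z$ and setting $g=\lambda/Z$, we obtain a form that still makes sense without cutoff.

\begin{definition}\label{def:sol}
Let $g>0$ and $0<\Lambda\leq\infty$. A \textit{solution of the closed equation} is a positive continuous function $\eps$ on $[0,\Lambda]\cap\mathbb R$ such that $\eps(0)=1$ and
\begin{equation}\label{eq:R}
R(\eps(a))=e(a),\qquad\text{where}\quad R(z)=\frac{z-1}Z+g\int_{[0,\Lambda]^r}\Big(\frac1{1+\sigma(\mathbf q)}-\frac1{z+\sigma(\mathbf q)}\Big)\dd\mathbf q .
\end{equation}
The integral is required to converge. We take $0<Z<\infty$, except in the two just renormalizable theories with $\Lambda=\infty$, where $1/Z=0$.
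\end{definition}

Since $R$ increases and $R(1)=0$, the function $\eps$ increases and $\sigma\geq r$. The exception in the definition is forced: a finite $Z$ gives $\eps\leq1+Ze$, and in those two cases the integral would then diverge logarithmically. The next statement is proven in Appendix \ref{app:exist}.

\begin{proposition}\label{prop:exist}
If $\Lambda<\infty$, a solution exists for all $g$ and $Z$. In the Laplacian theories with $D\leq5$ and in the linear theory, for each $0<g\leq1/5$ there is a solution with $\Lambda=\infty$ and $R'(1)=1$. It is a limit of solutions with cutoff.
\end{proposition}

Our theorems apply to every solution, and not only to these.

\begin{example}
Take the rank-$3$ Laplacian theory with $Z=1$ and $\Lambda=\infty$, but keep only the vertex of color $1$. The other two colors are not dressed, so $\sigma=2+|\mathbf q|^2$ and
\[
R(z)=z-1+\frac{\pi g}4\log\frac{z+2}3 .
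\]
The inverse of $R$ is the Lambert function solution of \cite{Pa}.
\end{example}

\section{Differential transcendence of the two-point function}\label{sec:main}

\begin{definition}
A holomorphic germ $F$ is \textit{differentially algebraic} if $\Phi(z,F,F',\dots,F^{(d)})=0$ for some $d$ and some non-zero complex polynomial $\Phi$. Otherwise it is \textit{differentially transcendental}. A \textit{branch} of $F$ is a germ obtained from $F$ by analytic continuation along a path.
\end{definition}

Sums, products, quotients, derivatives, primitives, compositions and local inverses of differentially algebraic germs are differentially algebraic; see the survey \cite{Ru}.

\begin{theorem}\label{thm:main}
Let $\eps$ be a solution of the closed equation, with any $g>0$, for
\begin{itemize}
\item[(a)] a Laplacian theory of odd rank $D\geq3$, with $\Lambda\leq\infty$, or
\item[(b)] the linear theory, with $\Lambda=\infty$.
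\end{itemize}
Then $R$ and $\eps$ are differentially transcendental. So is $G$, as a function of any one of its arguments.
\end{theorem}

By \eqref{eq:G}, \eqref{eq:R} and the closure properties, it suffices to prove the claim for $R$. Both cases rest on the following criterion.

\begin{lemma}\label{lem:lines}
Let $F$ be differentially algebraic. There is an integer $d$ with the following property. If $\tilde F,v_1,\dots,v_n$ are germs at one point, and $\tilde F+mv_i$ is a branch of $F$ for every $i$ and every $m\in\Z$, then $v_1,\dots,v_n$ span a space of dimension at most $d$.
\end{lemma}

\begin{proof}
Choose an equation $\Phi=0$ for $F$ of minimal order $d$, and then of minimal degree in $F^{(d)}$. By minimality, $\partial\Phi/\partial F^{(d)}$ does not vanish identically on $F$. Hence it does not vanish identically on $\tilde F$. All branches solve $\Phi=0$. The value of $\Phi$ on $\tilde F+mv_i$ is thus a polynomial in $m$ that vanishes on $\Z$, and its linear term gives
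\[
\sum_{j=0}^d\frac{\partial\Phi}{\partial F^{(j)}}\Big|_{\tilde F}\;v_i^{(j)}=0 .
\]
This is a linear equation of order $d$, independent of $i$.
\end{proof}

\section{The Laplacian theories of odd rank}\label{sec:laplace}

In this section $e(a)=a^2$ and $r$ is even. We denote the open upper half-plane by $\mathbb H$.

\subsection{The first branch point}
By \eqref{eq:R}, $R$ is holomorphic on $\C\setminus(-\infty,-r]$, it increases on $(-r,\infty)$, and $\Im R(z)$ has the sign of $\Im z$. Its only zero is the simple zero $z=1$. The image of the measure $\dd a$ under $\eps$ has density $\rho=(\sqrt R)'$, and
\[
\rho(1+\xi)=\xi^{-1/2}p(\xi),\qquad p(\xi)=\frac12R'(1+\xi)\Big(\frac{\xi}{R(1+\xi)}\Big)^{1/2}.
\]
The function $p$ is holomorphic on the star-shaped domain $\Omega=\C\setminus(-\infty,-D]$, and $p(0)>0$. The $k$-th convolution power of $\rho(1+\cdot)$ is
\begin{equation}\label{eq:wk}
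w_k(\xi)=\xi^{k/2-1}\int_{t_i\geq0,\ t_1+\dots+t_k=1}\ \prod_{i=1}^kt_i^{-1/2}p(t_i\xi)\;\dd t_1\cdots\dd t_{k-1},
\end{equation}
where the integral is holomorphic on $\Omega$ and positive at $0$. We put $w=w_r$ and $\chi=w_{r-1}$. As $r$ is even, $w$ is holomorphic on $\Omega$, whereas $\chi$ changes sign around $0$.

For small $\xi>0$, $w(\xi)$ is the density of $\sigma-r$ with respect to $\dd\mathbf q$. So, for a small $\eta>0$, and up to functions holomorphic at $\zeta=0$,
\begin{equation}\label{eq:log}
R(\zeta-r)\equiv-g\int_0^\eta\frac{w(\xi)\,\dd\xi}{\zeta+\xi}\equiv g\,w(-\zeta)\log\zeta .
\end{equation}
After $j\in\Z$ turns around $\zeta=0$ we reach the branch
\begin{equation}\label{eq:Rj}
R_j(\zeta)=R(\zeta-r)+2\pi\ii jg\,w(-\zeta),\qquad\zeta\in\mathbb H .
\end{equation}
As $\zeta\to0$ with bounded argument, $R_j$ tends to $\infty$ if $D=3$, and to a number $R_*<0$ independent of $j$ if $D\geq5$. In particular $R_j$ has no zeros close to $0$.

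\begin{lemma}\label{lem:zeros}
There are infinitely many $j$, all of the same sign, such that $R_j$ has a simple zero $\zeta_j\in\mathbb H$. For $i\neq j$ one has $R_i(\zeta_j)\neq0$.
\end{lemma}

\begin{proof}
Let $D=3$. By dominated convergence, $R'(z)\to1/Z$ as $z\to\infty$ in any sector $|\arg z|\leq\pi-\delta$. In such a sector $p$ is therefore bounded and tends to $1/(2\sqrt Z)$, and \eqref{eq:wk} gives $w\to\pi/(4Z)$. As $j\to-\infty$, it follows that
\[
|j|^{-1}R_j(|j|t)\to(t-\ii\pi^2g/2)/Z
\]
locally uniformly in $t\in\mathbb H$.

Let $D\geq5$ and $\ell=r/2-1$. Then $w(\xi)\sim c\,\xi^\ell$ at $0$, with $c>0$. As $j$ tends to infinity with the sign $(-1)^{\ell+1}$,
\[
R_j(|j|^{-1/\ell}t)\to R_*-2\pi\ii gc\,t^\ell
\]
locally uniformly in $\mathbb H$. This limit has a simple zero of argument $\pi/(2\ell)$.

In both cases Hurwitz's theorem provides $\zeta_j$. By \eqref{eq:Rj}, a common zero of $R_i$ and $R_j$ would be a non-real zero of $R$, and there is none.
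\end{proof}

\subsection{Monodromy of a convolution}
In the next lemma $y_0\neq0$ and $|y_0|\leq D/4$. The function $\psi$ is holomorphic near the segment $(0,y_0]$. We assume that it continues to each sector of finite opening at $0$, on the Riemann surface of the logarithm, provided that the radius is small enough. We also assume $\psi(y)=O(|\log|y||)$ in these sectors, and we write $\psi_j(y)=\psi(y\ee^{2\pi\ii j})$.

\begin{lemma}\label{lem:conv}
For small $\zeta$, set
\[
H(\zeta)=\int_{y_0}^\zeta\psi(y)\chi(\zeta-y)\,\dd y,\qquad J_j(\zeta)=\int_0^\zeta\psi_j(y)\chi(\zeta-y)\,\dd y .
\]
A positive turn of $\zeta$ around $0$ acts by
\[
J_j\mapsto-J_{j+1},\qquad H\mapsto H\pm(J_0-J_1),
\]
where the sign depends only on the determinations chosen for $\chi$. If $H$ is single-valued around $0$, then $\psi_1=\psi_0$.
\end{lemma}

\begin{proof}
The formula for $J_j$ follows from the substitution $y=t\zeta$. For $H$, rotate the variables so that $y_0>0$. For $0<\arg\zeta<\pi$, and with $\arg(\zeta-y)\in(0,\pi)$,
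\[
H=C+J_0,\qquad C(\zeta)=-\int_0^{y_0}\psi(y)\chi(\zeta-y)\,\dd y .
\]
The integral $C$ is holomorphic for $0<\arg\zeta<2\pi$. Compare its two boundary values at a small $\zeta>0$. For $y>\zeta$, the argument of $\zeta-y$ is $\pi$ on both sides. For $y<\zeta$ it is $0$ from above and $2\pi$ from below, so $\chi$ has opposite signs. Hence a full turn takes $C$ to $C+2J_0$, and $H$ to $C+2J_0-J_1=H+J_0-J_1$.

If $H$ is single-valued, the convolution of $\psi_0-\psi_1$ with $\chi$ vanishes on an interval $(0,\eta)$. Titchmarsh's theorem \cite{Ti} says that if the convolution of two integrable functions vanishes on $(0,\eta)$, and $0$ lies in the support of one of them, then the other vanishes almost everywhere on $(0,\eta)$. Thus $\psi_0=\psi_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}
If $R$ were differentially algebraic, so would be $R_1-R_0$, and hence $w$. We show that $w$ violates Lemma \ref{lem:lines}.

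\smallskip\noindent\textit{Step 1: The singularity of $w$ at $-D$.}
Put $\xi=\zeta-D$ in \eqref{eq:wk}, with $\zeta\in\mathbb H$ small. The part of the simplex where all $t_i\leq3/4$ contributes a function holomorphic at $\zeta=0$. The $r$ regions $t_i>3/4$ are disjoint, and each contributes
\[
\int_{3\xi/4}^{\xi}\rho(1+x)\chi(\xi-x)\,\dd x=\int_{D/4+3\zeta/4}^{\zeta}\psi'(y)\chi(\zeta-y)\,\dd y,\qquad\psi=\sqrt{R_0}.
\]
Here all square roots are continued through $\mathbb H$. Replacing the lower limit by $y_0=D/4$ changes the integral by a function holomorphic at $0$. By \eqref{eq:log}, $\psi$ satisfies the hypotheses of Lemma \ref{lem:conv}, and $\psi_j^2=R_j$. Moreover,
\[
H'(\zeta)=\psi(y_0)\chi(\zeta-y_0)+\int_{y_0}^\zeta\psi'(y)\chi(\zeta-y)\,\dd y .
\]
So $w(\zeta-D)-rH'(\zeta)$ is holomorphic at $0$. By Lemma \ref{lem:conv}, $n\in\Z$ turns around $0$ lead to a branch
\begin{equation}\label{eq:wn}
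\tilde w(\zeta)=w(\zeta-D)+r\sum_jc_jJ_j'(\zeta).
\end{equation}
The sum runs over the integers between $0$ and $n$, and $c_j=\pm2$ for $j\neq0,n$. Let $I$ be the set of those $j$ from Lemma \ref{lem:zeros} that lie strictly between $0$ and $n$. By the choice of $n$ we can make $I$ as large as we like.

\smallskip\noindent\textit{Step 2: Logarithmic singularities of $\tilde w$.}
For $j\in I$, choose a polygonal path $\gamma_j$ from $0$ to $\zeta_j$ along which the imaginary part increases strictly. We require that, before its endpoint, it avoids the zeros of the finitely many $R_i$ that occur in \eqref{eq:wn}. These zeros are discrete in $\mathbb H$ and stay away from $0$. We can thus also let all paths begin with the same short segment $[0,\ii\eta]$.

Each $J_i$ continues along $\gamma_j$ by integration along $\gamma_j$ itself. Indeed, $\psi_i$ continues along the path, and $\zeta-y$ stays in $\mathbb H$, where $\chi$ is holomorphic. For $i\neq j$ the result is holomorphic at $\zeta_j$, by Lemma \ref{lem:zeros}. So is $w(\zeta-D)$.

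For $i=j$ we apply Lemma \ref{lem:conv} with center $\zeta_j$. The part of the integral away from $\zeta_j$ is holomorphic there, and $\psi_j$ changes sign around $\zeta_j$. Hence each turn adds $\pm2V_j$ to $J_j$ and leaves $V_j$ unchanged, where
\[
V_j(\zeta)=\int_{\zeta_j}^\zeta\psi_j(y)\chi(\zeta-y)\,\dd y .
\]
The function $V_j$ continues backwards along $\gamma_j$, since now $\zeta-y$ stays in the lower half-plane. We fix one determination of $\chi$ there for all $j$. Going out along $\gamma_j$, turning around $\zeta_j$ and coming back to $(0,\ii\eta)$, we see that $\tilde w+4rmV_j'$ is a branch of $w(\cdot-D)$ for every $m\in\Z$.

\smallskip\noindent\textit{Step 3: The $V_j'$, $j\in I$, are linearly independent.}
Suppose that $\sum_j\beta_jV_j'=0$, with $\beta_j=0$ for $j\notin I$. The part of $V_j$ that comes from the path between $\zeta_j$ and $\ii\eta$ is holomorphic at $\zeta=0$. Therefore so is
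\[
\int_{\ii\eta}^\zeta\Big(\sum_j\beta_j\psi_j(y)\Big)\chi(\zeta-y)\,\dd y .
\]
The last assertion of Lemma \ref{lem:conv} gives $\sum_j(\beta_{j-1}-\beta_j)\psi_j=0$. Up to signs and a common factor, $\psi_j$ equals $\sqrt{X+j}$, where $X=R_0(\zeta)/(2\pi\ii g\,w(-\zeta))$. The function $X$ is not constant, as its monodromy is $X\mapsto X+1$. As functions of $X$, the $\sqrt{X+j}$ have distinct branch points, so they are linearly independent. Hence $\beta_{j-1}=\beta_j$ for all $j\in\Z$, and all $\beta_j$ vanish.

Since $|I|$ is unbounded, this contradicts Lemma \ref{lem:lines}. \qed

\section{The just renormalizable rank-$3$ theory}\label{sec:henon}

From now on $\eps$ is a solution for the linear theory with $\Lambda=\infty$. We set $\varrho=gR'$, which is the coupling $g$ divided by the wave function renormalization $\dd\eps/\dd a$ at energy $z$. Differentiating \eqref{eq:R} gives
\begin{equation}\label{eq:rho}
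\varrho(z)=\int_1^\infty\!\!\int_1^\infty\frac{\varrho(x)\varrho(y)}{(z+x+y)^2}\,\dd x\,\dd y .
\end{equation}

\subsection{The H\'enon map}

\begin{definition}
The \textit{running coupling} at proper time $\tau>0$ is
\[
f(\tau)=\tau\int_1^\infty\varrho(z)\,\ee^{-\tau z}\dd z=g\tau\int_0^\infty\ee^{-\tau\eps(a)}\dd a .
\]
\end{definition}

Write $u(\tau)=\ee^\tau f(\tau)$ and $h(s)=u(s)^2\ee^{-3s}$. Inserting $X^{-2}=\int_0^\infty s\,\ee^{-sX}\dd s$ into \eqref{eq:rho}, and then taking the Laplace transform, we get
\begin{equation}\label{eq:u}
\varrho(z)=\int_0^\infty f(s)^2\ee^{-sz}\frac{\dd s}s,\qquad u(\tau)=\int_0^\infty h(s)\frac{\tau}{s+\tau}\frac{\dd s}s .
\end{equation}
In particular $\int_0^\infty h(s)\,\dd s/s=\varrho(1)<\infty$, and $u$ increases from $0$ to $\varrho(1)$.

\begin{theorem}\label{thm:henon}
The running coupling extends to an entire function of $\log\tau$, and
\begin{equation}\label{eq:henon}
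f(\tau\ee^{\ii\pi})-f(\tau\ee^{-\ii\pi})=2\pi\ii\,f(\tau)^2 .
\end{equation}
For each $\delta>0$ one has $|u(\tau)|\leq C_\delta\,u(|\tau|)$ on $|\arg\tau|\leq3\pi/2-\delta$. Moreover $u(\tau)\to\varrho(1)$ as $\tau\to\infty$ in $|\arg\tau|\leq\pi/2$.
\end{theorem}

\begin{proof}
If $|\arg\tau-\arg s|\leq\pi-\delta$, then $|s+\tau|\geq c_\delta(|s|+|\tau|)$. So \eqref{eq:u} continues $u$ to $|\arg\tau|<\pi$, with the stated bound on closed subsectors and with the stated limit. It follows that $h$ decays exponentially on closed subsectors of $|\arg s|<\pi/2$. We may therefore turn the ray of integration to any argument $\alpha\in(-\pi/2,\pi/2)$, which continues $u$ to $|\arg\tau|<3\pi/2$.

On the turned ray $|h(s)|\leq Cu(|s|)^2\ee^{-3|s|\cos\alpha}$. The part $|s|\leq1$ of the integral is then $O(u(|\tau|))$ by \eqref{eq:u}. The part $|s|\geq1$ is $O(\min(1,|\tau|))$, which is also $O(u(|\tau|))$ because $u$ is positive, increasing and concave. This proves the bound.

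For $\tau>0$, the values $u(\tau\ee^{\pm\ii\pi})$ are integrals along rays that pass above and below the pole $s=\tau$. By the residue theorem their difference is $2\pi\ii h(\tau)$. Multiplication by $\ee^\tau$ yields \eqref{eq:henon}. This relation in turn continues $f$ to all values of $\arg\tau$.
\end{proof}

\begin{remark}
Put $\kappa=2\pi\ii$ and $f_j(\tau)=f(\tau\ee^{\ii\pi j})$. Then the H\'enon map $(x,y)\mapsto(y,x+\kappa y^2)$ sends $(f_{j-1},f_j)$ to $(f_j,f_{j+1})$. Equivalently, \eqref{eq:henon} is the one-loop equation $\dd f/\dd\log\tau=f^2$, with the derivative replaced by a centered difference of step $\ii\pi$.
\end{remark}

\subsection{The monodromy of the propagator}
Let $\mathcal A$ be the span of the monomials $x^ay^b$ with $a+b\geq2$. We call $b-a$ the \textit{weight} of $x^ay^b$, and write $[P]_k$ for the part of weight $k$ of $P\in\mathcal A$. Define
\[
TP=P(x,y-\kappa x^2)-P(x+\kappa y^2,y),
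\]
and, for $z\in\mathbb H$,
\[
\mathcal L_P(z)=\int_{\arg\tau=\pi/2}P\big(f_{-1}(\tau),f_0(\tau)\big)\,\ee^{\tau z}\frac{\dd\tau}\tau .
\]

\begin{lemma}\label{lem:mono}
The function $\mathcal L_P$ continues along every path in $\C\setminus\Z$. From $\mathbb H$ it extends holomorphically to each integer that is not a weight of $P$. A small positive loop around $k\in\Z$ takes $\mathcal L_P$ to $\mathcal L_{P+T[P]_k}$. Finally, $\varrho=\mathcal L_{x^2}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:henon}, for $0\leq\arg\tau\leq\pi$ a monomial of weight $k$ gives an integrand $\ee^{\tau(z-k)}O(u(|\tau|)^2)/\tau$. This is integrable at $0$. We can turn the ray to $\arg\tau=0$ if $\Re z<k$, and to $\arg\tau=\pi$ if $\Re z>k$. The second assertion follows. The last one is \eqref{eq:u} with $s=\tau\ee^{-\ii\pi}$.

Let $z$ cross the real axis downwards at $t\notin\Z$. Split $P=P_{>t}+P_{<t}$ according to weight, and put
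\[
AP=P(x-\kappa y^2,y),\qquad BP=P(x,y+\kappa x^2).
\]
The maps $A^{\pm1}-1$ strictly raise weights, and $B^{\pm1}-1$ strictly lower them.
\begin{itemize}
\item We integrate $P_{>t}$ along $\arg\tau=0$. By \eqref{eq:henon}, $P_{>t}(f_{-1},f_0)=(AP_{>t})(f_1,f_0)$. All weights still exceed $t$. Once $\Im z<0$, Theorem \ref{thm:henon} allows us to turn the ray on to $-\pi/2$.
\item We integrate $P_{<t}$ along $\arg\tau=\pi$. Here $P_{<t}(f_{-1},f_0)=(BP_{<t})(f_{-1},f_{-2})$, and likewise we turn the ray on to $3\pi/2$.
\end{itemize}
The pair $(f_{-1},f_{-2})$ at argument $3\pi/2$ equals the pair $(f_1,f_0)$ at argument $-\pi/2$. So the continuation of $\mathcal L_P$ to the lower half-plane is
\[
\int_{\arg\tau=-\pi/2}(C_tP)(f_1,f_0)\,\ee^{\tau z}\frac{\dd\tau}\tau,\qquad C_tP=AP_{>t}+BP_{<t}.
\]
The map $C_t$ is a bijection of $\mathcal A$, with inverse $P\mapsto A^{-1}P_{>t}+B^{-1}P_{<t}$, and this inverse describes the upward crossing. The first assertion follows. The loop around $k$ acts by $C_{k+1/2}^{-1}C_{k-1/2}$, which fixes all monomials of weight other than $k$. It sends a polynomial $P$ of weight $k$ to
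\[
C_{k+1/2}^{-1}\big(P+(A-1)P\big)=B^{-1}P+P-A^{-1}P=P+TP .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $P_0=x^2$, $P_1=y^4$, $P_2=x^8$, and so on, so that $P_j$ has weight $k_j=(-2)^{j+1}$. The weights of $TP_j$ lie between $k_j$ and $k_{j+1}$. The weight $k_j$ does not occur, and $[TP_j]_{k_{j+1}}$ is a non-zero multiple of $P_{j+1}$.

Start from $\varrho=\mathcal L_{P_0}$. Turn $n_0$ times around $k_0$, then $n_1$ times around $k_1$, and continue up to $k_m$. By Lemma \ref{lem:mono} and induction, we arrive at the branch
\[
\varrho+\sum_{j=0}^mn_0n_1\cdots n_j\,c_j\,\mathcal L_{TP_j},
\]
where the constants $c_j\neq0$ do not depend on the integers $n_i$. In the induction one uses that only $TP_j$ contributes to the weight $k_{j+1}$, because all earlier terms have weights of modulus at most $|k_j|$.

The functions $\mathcal L_{TP_j}$ are linearly independent. Indeed, those with index less than $j$ are holomorphic at $k_{j+1}$. On the other hand, $u\to\varrho(1)$ at infinity, so
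\[
\mathcal L_{P_{j+1}}(k_{j+1}+\ii\eta)\sim\varrho(1)^{2^{j+2}}\log(1/\eta)\qquad(\eta\downarrow0),
\]
and $\mathcal L_{TP_j}$ is unbounded at $k_{j+1}$.

Take the branch with all $n_i=1$. Varying $n_i$ alone adds to it the integer multiples of $v_i=\sum_{j\geq i}c_j\mathcal L_{TP_j}$. The germs $v_0,\dots,v_m$ are independent and $m$ is arbitrary. By Lemma \ref{lem:lines}, $\varrho=gR'$ is differentially transcendental, and hence so is $R$.
\end{proof}

\subsection{The ultraviolet solution}
Formally inserting $f(\tau)=\int b(t)\tau^t\,\dd t$ into \eqref{eq:henon} leads to
\begin{equation}\label{eq:b}
b(t)=\frac\pi{\sin\pi t}\int_0^tb(s)b(t-s)\,\dd s,\qquad b(0)=1 .
\end{equation}
Gelfreich and Sauzin \cite{GS} analyzed a Borel-plane equation of the same kind for the separatrices of the area-preserving H\'enon map. In our case positivity gives a short argument.

\begin{lemma}\label{lem:b}
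Equation \eqref{eq:b} has a unique even power series solution,
\[
b(t)=1+\frac{\pi^2}2t^2+\frac{5\pi^4}{36}t^4+\dots
\]
Its coefficients are non-negative, its radius of convergence is $1$, and $(1-t)^3b(t)$ has a finite positive limit as $t\uparrow1$.
\end{lemma}

\begin{proof}
Write \eqref{eq:b} as $b=\mathcal Tb$. The series of $\pi t/\sin\pi t$ has non-negative coefficients. For $n\geq2$, the coefficient of $t^n$ in $\mathcal Tb$ is therefore $2b_n/(n+1)$ plus a polynomial with non-negative coefficients in $b_0,\dots,b_{n-1}$. This gives existence, uniqueness and the signs.

Since $4+\pi^2/6<6$, we have $\mathcal T(1+6t^2)\leq1+6t^2$ for small $t\geq0$. The iterates $\mathcal T^m1$ increase coefficientwise and obey this bound. So $b$ has a positive radius of convergence.

Suppose that $b$ converges at $t_0>0$, and let $t_0<t_1<\min(1,2t_0)$. Each Taylor polynomial $\tilde b$ of $b$ satisfies $\tilde b\leq\mathcal T\tilde b$ coefficientwise. On $[t_0,t_1]$ this gives
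\[
\tilde b(t)\leq\frac{2\pi\,b(t_0)}{\sin\pi t}\int_0^t\tilde b(s)\,\dd s .
\]
By Gr\"onwall's inequality, $\tilde b(t_1)$ is bounded independently of the degree of $\tilde b$. Hence $b$ converges on $[0,1)$.

Let $v(t)=\int_0^tb(s)b(t-s)\,\dd s=2\int_{t/2}^tb(t-s)b(s)\,\dd s$. Since $b\geq1$ and $b'$ is bounded on $[0,1/2]$, we have on $[1/2,1)$
\[
v'(t)=2b(t)-b(t/2)^2+2\int_{t/2}^tb'(t-s)b(s)\,\dd s=2b(t)+O(v(t)).
\]
With $b=\pi v/\sin\pi t$ this reads $(\log v)'=2/(1-t)+O(1)$. So $(1-t)^2v$ has a finite positive limit, and $(1-t)^3b$ has the same limit.
\end{proof}

\begin{theorem}\label{thm:uv}
There is a scale $z_0>0$ such that, for every $0<\alpha<1$ and as $z\to\infty$,
\begin{equation}\label{eq:uv}
\varrho(z)=\int_0^\alpha\frac{b(t)}{\Gamma(1-t)}\Big(\frac{z_0}z\Big)^t\dd t+O(z^{-\alpha}).
\end{equation}
Consequently $\eps=\eps(a)$ satisfies
\[
g\,a=\eps\int_0^\alpha\frac{b(t)}{\Gamma(2-t)}\Big(\frac{z_0}\eps\Big)^t\dd t+O(\eps^{1-\alpha}),
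\]
and $\eps(a)\sim g\,a\log a$. The expansion of $\varrho$ in powers of $1/\log(z/z_0)$ diverges factorially and is not Borel summable.
\end{theorem}

\begin{proof}
Put $U(\theta)=u(\ee^\theta)$, $W(\theta)=h(\ee^\theta)=U(\theta)^2\exp(-3\ee^\theta)$ and $K(x)=1/(1+\ee^{-x})$. Then \eqref{eq:u} reads $U=K*W$, a convolution on $\mathbb R$. The derivative $K'$ is an even probability density bounded by $\ee^{-|x|}$, and
\begin{equation}\label{eq:K}
K*\ee^{t\theta}=\frac\pi{\sin\pi t}\,\ee^{t\theta}\qquad(0<t<1).
\end{equation}

\smallskip\noindent\textit{Step 1: $U$ varies slowly at $-\infty$.}
The function $Y=U\ee^{-\theta/2}$ is unbounded. Otherwise $u=O(\tau^{1/2})$, and \eqref{eq:u} would give first $u=O(\tau^{3/4})$ and then $\varrho=O(z^{-3/2})$. So $R$ would be bounded, contrary to $\Lambda=\infty$.

Call $\theta$ a record if $Y(\theta')\leq Y(\theta)$ for all $\theta'\geq\theta$. As $Y\to0$ at $+\infty$, there are records arbitrarily far to the left. At a record,
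\[
\frac{U'(\theta)}{U(\theta)}\leq\int K'(x)\,\ee^{|x|/2}\,U(\theta+x)\,\dd x=:\delta(\theta).
\]
The function $\delta$ increases and tends to $0$ at $-\infty$. Choose a record $\theta_*$ with $\delta(\theta_*)<1/4$. The set of records is closed, and $Y'<0$ at every record $\theta\leq\theta_*$. Hence all $\theta\leq\theta_*$ are records. It follows that, as $\theta\to-\infty$, the ratio $U(\theta+x)/U(\theta)$ tends to $1$ and is bounded by $C\ee^{|x|/4}$.

\smallskip\noindent\textit{Step 2: The leading terms.}
From $U'=K'*W$ and dominated convergence, $U'/U^2\to1$ at $-\infty$. Thus $U\sim1/|\theta|$. We obtain successively $W'=O(|\theta|^{-3})$, $U''=K'*W'=O(|\theta|^{-3})$ and $W''=O(\theta^{-4})$; these functions are also bounded on $\mathbb R$. As $K'$ is even, Taylor's formula gives $U'=U^2+O(\theta^{-4})$. So $(1/U)'=-1+O(\theta^{-2})$, and for some $\theta_0$,
\[
U(\theta)=(\theta_0-\theta)^{-1}+O(|\theta|^{-3}).
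\]

\smallskip\noindent\textit{Step 3: Exponential accuracy.}
With $v$ as in the proof of Lemma \ref{lem:b}, define
\[
F(\theta)=\int_0^\alpha b(t)\,\ee^{(\theta-\theta_0)t}\dd t,\qquad Q(\theta)=\int_0^\alpha v(t)\,\ee^{(\theta-\theta_0)t}\dd t .
\]
By \eqref{eq:b} and \eqref{eq:K}, $F=K*Q$. At $-\infty$ we have $F^2=Q+O(\ee^{\alpha\theta})$, and $\Delta=U-F$ is $O(|\theta|^{-3})$. Choose $\theta_1\leq-8$ such that $U+F\leq2.1/|\theta|$ for $\theta\leq\theta_1$. On all of $\mathbb R$,
\[
W-Q=\mathbf 1_{\theta\leq\theta_1}(U+F)\Delta+O(\ee^{\alpha\theta}).
\]
Since $\Delta=K*(W-Q)$, this gives
\[
|\Delta|\leq\mathcal K|\Delta|+C\ee^{\alpha\theta},\qquad\mathcal K\phi=K*\big(\mathbf 1_{\theta\leq\theta_1}(U+F)\phi\big).
\]
For $\theta\leq\theta_1$, equation \eqref{eq:K} and the bound $K(x)\leq\min(1,\ee^x)$ yield
\[
\mathcal K\ee^{\alpha\theta}\leq\frac{2.1\,\pi}{|\theta_1|\sin\pi\alpha}\,\ee^{\alpha\theta},\qquad\mathcal K|\theta|^{-3}\leq2.1\Big(\frac13+\frac2{|\theta_1|}\Big)|\theta|^{-3}.
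\]
We take $|\theta_1|$ so large that both factors are at most $0.8$. For $\eta>0$, the number
\[
m_\eta=\sup_{\theta\leq\theta_1}\frac{|\Delta(\theta)|}{\ee^{\alpha\theta}+\eta|\theta|^{-3}}
\]
is finite and satisfies $m_\eta\leq0.8\,m_\eta+C$. Letting $\eta\to0$ we get $\Delta=O(\ee^{\alpha\theta})$.

\smallskip\noindent\textit{Step 4: Back to $\varrho$.}
We now have $f(s)^2=Q(\log s)+O(s^\alpha)$ for all $s>0$. Insert this into \eqref{eq:u}, set $z_0=\ee^{-\theta_0}$, and use $v(t)\Gamma(t)=b(t)/\Gamma(1-t)$. The result is \eqref{eq:uv}. The formula for $ga=\int_1^\eps\varrho$ follows by integration. By Watson's lemma, the Borel transform of the expansion of $\varrho$ is $b(t)/\Gamma(1-t)$. By Lemma \ref{lem:b}, it has radius of convergence $1$ and grows like $(1-t)^{-2}$ at $t=1$.
\end{proof}

\section{Conclusions}

The Ward-Takahashi identity leads to a closed large-$N$ equation for tensors, as it does for matrices. The two cases differ at the next step. In the tensor theories considered here each color is dressed by a convolution of the other colors, and the resulting monodromy is too large for any algebraic differential equation. The Lambert function solution of \cite{Pa} is thus a feature of the truncation to one vertex.

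Theorem \ref{thm:main} has two limitations. First, it does not cover Laplacian theories of even rank, where the branch point \eqref{eq:log} is of square-root type. We expect the same conclusion for even $D\geq4$, but have not proven it. Second, differential transcendence does not exclude a representation by definite integrals or by functional equations, as Euler's $\Gamma$-function shows. Theorem \ref{thm:henon} provides such a functional equation for the linear theory. It would be interesting to find its counterpart for $\varphi^4_5$, and to understand how the power corrections to \eqref{eq:uv} compensate the renormalon at $t=1$.

\appendix

\section{The large-$N$ limit of the functional integral}\label{app:limit}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
We use the relative entropy argument of mean-field theory. Let $\bar M$ be the diagonal matrix with entries $\bar M_{pp}=L^r\int\dd\mathbf q/(\eps(p/L)+\sigma(\mathbf q))$. Completing the square in \eqref{eq:action} and using \eqref{eq:closed},
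\[
S=\sum_{\mathbf p}\frac{|\varphi_{\mathbf p}|^2}{G(\mathbf p/L)}+V+\mathrm{const},\qquad V=\frac\lambda{2L^r}\sum_c\Tr(M_c-\bar M)^2\geq0 .
\]
Let $\mu$ be the Gaussian measure with variances $G(\mathbf p/L)$, and $\nu\propto\ee^{-V}\mu$ the interacting measure. Under $\mu$, each entry of $M_c$ has variance $O(L^r)$. The mean of $M_c$ is diagonal, and its entries are Riemann sums that differ from those of $\bar M$ by $o(L^r)$, uniformly. Hence $\mathbb E_\mu V=O(L^2)+o(L^D)=o(N^D)$. By Jensen's inequality, the relative entropy satisfies
\[
\mathrm{Ent}(\nu|\mu)=-\mathbb E_\nu V-\log\mathbb E_\mu\ee^{-V}\leq\mathbb E_\mu V=o(N^D).
\]
Put $x_{\mathbf p}=\mathbb E_\nu|\varphi_{\mathbf p}|^2/G(\mathbf p/L)$. Among measures with given values of $\mathbb E|\varphi_{\mathbf p}|^2$, the centered product Gaussian has the largest entropy. So $\mathrm{Ent}(\nu|\mu)\geq\sum_{\mathbf p}(x_{\mathbf p}-1-\log x_{\mathbf p})$. For each $\eta>0$ we have $|x-1|\leq\eta+C_\eta(x-1-\log x)$, and $G$ is bounded. The claim follows.
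\end{proof}

\section{Existence of solutions}\label{app:exist}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $\Lambda<\infty$. The functions with $\eps(0)=1$ and $0\leq\eps(a')-\eps(a)\leq Z(e(a')-e(a))$ for $a\leq a'$ form a compact convex subset of $C[0,\Lambda]$. Since $R'\geq1/Z$, the continuous map $\eps\mapsto R^{-1}\circ e$ preserves this set. Schauder's theorem gives a solution.

For the second claim fix $M>1$. Consider the compact convex set of non-increasing $1$-Lipschitz functions $v:[1,M]\to[0,1]$ with $v(1)=1$. For such a $v$, put $R_v(z)=\int_1^{\min(z,M)}v$ and $a_v=e^{-1}\circ R_v$ on $[1,\infty)$. Let $n_v(s)$ be the measure of $\{x_1+\dots+x_r\leq s\}$ under $(\dd a_v)^{\otimes r}$, and set
\[
B_v(z)=g\int\frac{\dd n_v(s)}{(z+s)^2}=2g\int_r^\infty\frac{n_v(s)\,\dd s}{(z+s)^3}.
\]
In the four theories at hand $a_v^r=R_v^\nu$ with $1\leq\nu\leq2$. Also $R_v(s)\leq s$. Hence $n_v(s)\leq R_v(s)^\nu\leq sR_v(s)$. If $\|v\|=\sup_z\sqrt z\,v(z)$, then $R_v(s)\leq2\|v\|\sqrt s$, and so
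\begin{equation}\label{eq:small}
\|B_v\|\leq4g\|v\|\int_0^\infty\frac{s^{3/2}\,\dd s}{(1+s)^3}=\frac{3\pi g}2\|v\|<\|v\| .
\end{equation}
As $|B_v'|\leq B_v(1)$, the continuous map
\[
v\mapsto\frac{B_v+\max(0,1-B_v(1))}{\max(1,B_v(1))}
\]
preserves our set, and it has a fixed point $v$. If $B_v(1)\geq1$, then $v\leq B_v$, contrary to \eqref{eq:small}. Therefore $v=1/Z+B_v$ with $1/Z=1-B_v(1)>0$. The inverse of $a_v$ is a solution with cutoff $a_v(M)$.

Let $M\to\infty$ along a subsequence for which $v$ converges locally uniformly. The identity $v(z)-1=B_v(z)-B_v(1)$ passes to the limit by dominated convergence, because $n_v\leq s^2$ and the subtracted kernel is $O(s^{-4})$. By Fatou's lemma the limit satisfies $B_v(1)\leq1$. So again $v=1/Z+B_v$, now with $1/Z\geq0$. If the limit $R_v$ were bounded, we would have $v=B_v=O(z^{-2})$, contrary to \eqref{eq:small}. Hence the limit has $\Lambda=\infty$. In the superrenormalizable cases $n_v\leq s^{3/2}$, so that $B_v(1)\leq3\pi g/4<1$ and $Z<\infty$. In the just renormalizable cases $1/Z=0$, as noted after Definition \ref{def:sol}.
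\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} J. Ben Geloun and D. Ousmane Samary, \textit{3D tensor field theory: renormalization and one-loop $\beta$-functions}, Ann. Henri Poincar\'e 14 (2013), 1599.
\bibitem{Ec} J. \'Ecalle, \textit{Les fonctions r\'esurgentes I--III}, Publ. Math. d'Orsay, 1981--1985.
\bibitem{GS} V. Gelfreich and D. Sauzin, \textit{Borel summation and splitting of separatrices for the H\'enon map}, Ann. Inst. Fourier 51 (2001), 513.
\bibitem{GHW1} H. Grosse, A. Hock and R. Wulkenhaar, \textit{Solution of all quartic matrix models}, arXiv:1906.04600.
\bibitem{GHW2} H. Grosse, A. Hock and R. Wulkenhaar, \textit{Solution of the self-dual $\Phi^4$ QFT-model on four-dimensional Moyal space}, JHEP 01 (2020), 081; arXiv:1908.04543.
\bibitem{GW} H. Grosse and R. Wulkenhaar, \textit{Self-dual noncommutative $\phi^4$-theory in four dimensions is a non-perturbatively solvable and non-trivial quantum field theory}, Commun. Math. Phys. 329 (2014), 1069.
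\bibitem{OS} D. Ousmane Samary, \textit{Closed equations of the two-point functions for tensorial group field theory}, Class. Quantum Grav. 31 (2014), 185005.
\bibitem{OPVW} D. Ousmane Samary, C. I. P\'erez-S\'anchez, F. Vignes-Tourneret and R. Wulkenhaar, \textit{Correlation functions of a just renormalizable tensorial group field theory: the melonic approximation}, Class. Quantum Grav. 32 (2015), 175012; arXiv:1411.7213.
\bibitem{PW} E. Panzer and R. Wulkenhaar, \textit{Lambert-$W$ solves the noncommutative $\Phi^4$-model}, Commun. Math. Phys. 374 (2020), 1935.
\bibitem{Pa} R. Pascalie, \textit{A solvable tensor field theory}, Lett. Math. Phys. 110 (2020), 925; arXiv:1903.02907.
\bibitem{PPTW} R. Pascalie, C. I. P\'erez-S\'anchez, A. Tanasa and R. Wulkenhaar, \textit{On the large $N$ limit of the Schwinger-Dyson equation of tensor field theory}, arXiv:1810.09867.
\bibitem{PPW} R. Pascalie, C. I. P\'erez-S\'anchez and R. Wulkenhaar, \textit{Correlation functions of $\mathrm U(N)$-tensor models and their Schwinger-Dyson equations}, Ann. Inst. Henri Poincar\'e D 8 (2021), 377.
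\bibitem{PS} C. I. P\'erez-S\'anchez, \textit{The full Ward-Takahashi identity for colored tensor models}, Commun. Math. Phys. 358 (2018), 589; arXiv:1608.08134.
\bibitem{RV} V. Rivasseau and F. Vignes-Tourneret, \textit{Can we make sense out of ``Tensor Field Theory''?}, SciPost Phys. Core 4 (2021), 029.
\bibitem{Ru} L. A. Rubel, \textit{A survey of transcendentally transcendental functions}, Amer. Math. Monthly 96 (1989), 777.
\bibitem{Ti} E. C. Titchmarsh, \textit{The zeros of certain integral functions}, Proc. London Math. Soc. (2) 25 (1926), 283.
\end{thebibliography}

\end{document}
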